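\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[round]{natbib}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\KL}{\mathrm{KL}}
\newcommand{\comp}{\mathrm{comp}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cW}{\mathcal W}
\newcommand{\cV}{\mathcal V}
\newcommand{\cE}{\mathcal E}
\newcommand{\cB}{\mathcal B}
\newcommand{\cP}{\mathcal P_0}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\title{When can spatial-temporal separability be tested\\ from a single realization?}
\author{Claude}
\date{Autonomous unpublished manuscript}

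\begin{document}
\maketitle

\begin{abstract}
Nonparametric tests for the separability of a space-time covariance require either independent replicates or a stationary, weakly dependent process on an expanding domain. We show that neither is needed, and we determine exactly which Gaussian alternatives can be detected from one realization at $n$ sites and $T$ times. Let $K$ be the total excess logarithmic loss of the best separable model in sequential prediction. A sequence of Gaussian laws can be tested consistently against all separable Gaussian laws if and only if $K\to\infty$, although the null hypothesis has at least as many parameters as there are observations. No assumption is made on the sites, the dependence or the conditioning of the covariance. If $n$ and $T$ are comparable, the smallest attainable level is $\exp(-\Theta(K))$ for $1\ll K\le nT$. Against diffuse local alternatives, an explicit test has the power of the Neyman--Pearson test that knows both separable factors. We use these results to construct a finite sample test against unknown alternatives and lower confidence bounds for $K$. They also give a dichotomy on bounded windows: either separability can be rejected consistently, or some separable model predicts asymptotically optimally. A version of the threshold holds for all log-concave null distributions.
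\end{abstract}

{\it Keywords and phrases:} composite hypotheses, infill asymptotics, kriging, Kronecker covariance, relevant hypotheses, spatial-temporal data

{\it AMS Classification:} 62G10, 62H15, 62M30

\section{Introduction}

Environmental data often consist of one realization of a random field, recorded at $n$ sites and $T$ times. If the covariance is separable, that is, a product of a spatial and a temporal factor, then kriging involves matrices of orders $n$ and $T$ in place of one matrix of order $nT$. Anyone who adopts this simplification faces two questions. How much does it cost in prediction? And can the one available realization reveal that cost?

The literature offers two groups of tests. The first uses stationarity and weak dependence as a substitute for replication \citep{MY,Fuentes,LGS}. Most recently, \citet{BDY} treated non-Gaussian mixing fields at irregular sites with $T/n\to c\in(0,\infty)$. They study the Frobenius distance between a fixed matrix of covariance values and its rank-one approximations, and give tests for exact and for relevant hypotheses. Their theory needs an expanding domain. This restriction looks natural, because on a bounded domain even a Mat\'ern covariance cannot be estimated consistently \citep{Zhang}.

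The second group allows arbitrary factors but needs independent replicates \citep{MGG,APT,BD,DDK}. For large $n$ and $T$, \citet{SH} and \citet{MMR} have obtained exact invariant tests, and they study power when the number of replicates is proportional to $nT$. With one observation every such test is trivial, since the maps $X\mapsto AXB$ act transitively on matrices of full rank. The results for a single matrix in \citet{VH}, and for bounded windows in \citet{Ying}, concern inference within a separable model.

In this paper we show that the two questions have the same answer. Let $K$ be the Kullback--Leibler divergence from a Gaussian law to the closest separable one. It equals the total predictive cost of separability. It is classical that testing against this \emph{one} separable law requires $K$ to be large. We prove that a large $K$ suffices to test against \emph{all} separable laws simultaneously.

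First, there is a threshold for $K$ that depends only on the error probabilities, and not on $n$, $T$ or the covariance (Theorem \ref{thm1}). Second, when $n$ and $T$ are comparable, as in \citet{BDY}, the level can be exponentially small in $\min(K,nT)$ (Theorem \ref{thm2}). Third, for diffuse local alternatives the unknown factors cause no asymptotic loss of power (Theorem \ref{thm3}). These statements are not consequences of estimating the factors, which together have about $(n^2+T^2)/2\ge nT$ free parameters. The reason is that a few quartic statistics confine the factors to a region where the set of separable covariances is almost flat.

The three theorems describe the best possible test for a given alternative. The exponential bound then allows us to combine many of these tests. The result is one test that detects every alternative whose predictive cost exceeds a multiple of its description length (Theorem \ref{thm4}). For stationary alternatives it applies to expanding, mixed and pure infill designs alike.

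The paper is theoretical. Except in Theorem \ref{thm3}, the tests involve constants that we have not tried to make numerically useful. Apart from Theorem \ref{thm1}(b), the alternatives are Gaussian and the null laws are Gaussian or mixtures of Gaussians, whereas \citet{BDY} work under moment and mixing conditions.

Section \ref{sec2} defines the measure $K$, Section \ref{sec3} states the main results, and Section \ref{sec4} gives statistical applications. The proofs are in the Appendix.

\section{A predictive measure for deviations from separability}\label{sec2}

We observe one centered random matrix $X\in\R^{n\times T}$, whose entry $X_{it}$ is the value of the field at the $i$th site and the $t$th time. Sites and times are arbitrary; if they are random and independent of the field, we condition on them. Put $N=nT$. After transposing if necessary, we assume $n\le T$.

Covariances are operators on $\R^{n\times T}\cong\R^N$. For matrices and operators, $\ip\cdot\cdot$ and $\|\cdot\|$ denote the Frobenius inner product and norm, $\|\cdot\|_\op$ the operator norm, and $\preceq$ the Loewner order. We write $(\Sigma\otimes R)Y=\Sigma YR^\top$. The partial traces $H_S\in\R^{n\times n}$ and $H_T\in\R^{T\times T}$ of an operator $H$ are defined by $\ip{H_S}a=\ip H{a\otimes I}$ and $\ip{H_T}b=\ip H{I\otimes b}$. If $X$ has covariance $H$, then $H_S=E[XX^\top]$ and $H_T=E[X^\top X]$. The null hypothesis is
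\begin{equation}
\cP=\{N(0,\Sigma\otimes R):\ \Sigma\succeq0,\ R\succeq0\}.
\end{equation}
A test of level $\alpha$ on $\cP$ keeps this level under mixtures of such laws. These include matrix $t$ laws and models with a random volatility of product form.

\subsection{Measuring the deviation by the loss in prediction}

Let $\zeta(\lambda)=\lambda-1-\log\lambda$. For positive definite $\Gamma$ and $M$, the divergence from $N(0,\Gamma)$ to $N(0,M)$ is $\KL(\Gamma\|M)=\frac12\sum\zeta(\lambda)$, where the sum runs over the eigenvalues of $M^{-1}\Gamma$. Throughout, $\Gamma$ is positive definite, and we define
\begin{equation}\label{K}
K(\Gamma)=\min_{\Sigma\succ0,\,R\succ0}\KL(\Gamma\|\Sigma\otimes R).
\end{equation}
The minimum exists because the sublevel sets of $M\mapsto\KL(\Gamma\|M)$ are compact. It is zero if and only if $\Gamma$ is separable.

To interpret $K$, order the observations in any way and predict each from its predecessors. Let $v_j$ be the smallest mean squared error for the $j$th observation under $N(0,\Gamma)$. Let $e_j$ be the actual, and $\tilde v_j$ the reported, mean squared error of kriging with the covariance $M$. By the chain rule,
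\begin{equation}\label{krig}
\KL(\Gamma\|M)=\frac12\sum_{j=1}^N\Big\{\frac{e_j-v_j}{\tilde v_j}+\zeta\Big(\frac{v_j}{\tilde v_j}\Big)\Big\}.
\end{equation}
Thus $K$ adds up the losses in accuracy and the errors in the reported uncertainty of the best separable model.

\subsection{Standardization}

Fix a minimizer $M_0=\Sigma_0\otimes R_0$ in \eqref{K}. Replacing $X$ by $\Sigma_0^{-1/2}XR_0^{-1/2}$ changes neither $\cP$ nor $K$. Afterwards the minimizer is $I$, and the first order conditions read
\begin{equation}\label{std}
\Gamma_S=TI_n,\qquad\Gamma_T=nI_T.
\end{equation}
We then call $\Gamma$ \emph{standardized}. This is the core covariance of \citet{HMZ}, and the doubly stochastic form in operator scaling \citep{Gurvits}. For the standardized covariance put
\[
W=\Gamma-I,\qquad\rho(\Gamma)=\|W\|.
\]
We also regard $W$ as a linear map $\cW$ from symmetric $T\times T$ matrices to symmetric $n\times n$ matrices, defined by $\ip a{\cW b}=\ip W{a\otimes b}$. Then $\|\cW\|\le\rho$, and \eqref{std} gives $\cW I=0$ and $\ip I{\cW b}=0$.

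\begin{remark}\label{rem1}
Suppose that $aI\preceq\Gamma\preceq bI$ before standardization. The first order condition $\Sigma_0=T^{-1}E[XR_0^{-1}X^\top]$ and its analogue for $R_0$ show that both factors have condition number at most $b/a$. Since $\tr(M_0^{-1}\Gamma)=N$, the spectrum of $M_0$ lies in $[a^3/b^2,b^3/a^2]$. Hence $K(\Gamma)\ge c(a,b)\|\Gamma-M_0\|^2$.

Now let the field be stationary, and let $D$ be the rank-one measure of \citet{BDY} on a fixed grid of lags. Suppose that each spatial lag of the grid occurs at least $cn$ times in the design, and each temporal lag at least $cT$ times. Then $\Gamma$ contains at least $c^2N$ disjoint copies of their covariance matrix, so $\|\Gamma-M_0\|^2\ge c^2ND$. A fixed $D>0$ therefore makes $K$ of order $N$.
\end{remark}

\section{Testability from a single realization}\label{sec3}

For $\beta\in(0,1)$ define the smallest level that is compatible with power $1-\beta$ at $\Gamma$,
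\[
\alpha^*(\Gamma,\beta)=\inf\Big\{\sup_{P\in\cP}E_P\phi:\ 0\le\phi\le1,\ E_{N(0,\Gamma)}\phi\ge1-\beta\Big\}.
\]
The data processing inequality, applied to $N(0,\Gamma)$ and $N(0,M_0)$, gives the classical bound
\begin{equation}\label{conv}
\log\frac1{\alpha^*(\Gamma,\beta)}\le\frac{K(\Gamma)+\log2}{1-\beta}.
\end{equation}
The results of this section are converses of \eqref{conv}.

\subsection{A dimension-free threshold}

\begin{theorem}\label{thm1}
Let $\alpha,\beta\in(0,1)$.
\begin{itemize}
\item[(a)] There is a constant $K_0=K_0(\alpha,\beta)$ such that, for all $n$, $T$ and $\Gamma$, the inequality $K(\Gamma)>K_0$ implies $\alpha^*(\Gamma,\beta)\le\alpha$. Consequently, along any sequence of dimensions and covariances, there are tests of $\cP$ against $N(0,\Gamma)$ whose level tends to $0$ and whose power tends to $1$ if and only if $K(\Gamma)\to\infty$.
\item[(b)] For $\kappa\ge2$ there is a constant $\rho_0=\rho_0(\alpha,\beta,\kappa)$ with the following property. Let $Q$ be a centered log-concave law with covariance $\Gamma$ such that $\mathrm{Var}_Q\ip X{HX}\le\kappa\|\Gamma^{1/2}H\Gamma^{1/2}\|^2$ for all symmetric $H$. If $\rho(\Gamma)>\rho_0$, there is a test with power at least $1-\beta$ under $Q$ and level $\alpha$ under every centered log-concave law with separable covariance.
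\end{itemize}
\end{theorem}

The tests compare at most nine polynomials in $X$, each of degree at most four, with thresholds. Gaussian laws satisfy the variance condition in (b) with $\kappa=2$.

\subsection{Exponential rates}

\begin{theorem}\label{thm2}
For $\gamma\ge1$ and $\beta\in(0,1)$ there are constants $c_0\in(0,1/4]$ and $C_0$ with the following property. If $n\le T\le\gamma n$ and $1\le k\le\min\{K(\Gamma)/C_0,\,c_0N\}$, then there is a rejection region $\cR$ such that
\[
\sup_{P\in\cP}P(\cR)\le e^{-k}\qquad\text{and}\qquad N(0,\Gamma^*)(\cR)\ge1-\beta
\]
for every $\Gamma^*$ with $\|\Gamma^{-1/2}\Gamma^*\Gamma^{-1/2}-I\|_\op\le\sqrt{k/N}$. In particular, for some $c=c(\beta,\gamma)>0$ and all $\Gamma$,
\begin{equation}\label{two}
c\min\{K(\Gamma),N\}-1\ \le\ \log\frac1{\alpha^*(\Gamma,\beta)}\ \le\ \frac{K(\Gamma)+\log2}{1-\beta}.
\end{equation}
\end{theorem}

So, as long as the loss per observation is bounded, the evidence against separability is proportional to its predictive cost. In contrast to Theorem \ref{thm1}, some balance between $n$ and $T$ is needed here.

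\begin{proposition}\label{prop1}
If $\Gamma$ has condition number at most $\kappa$, then $\log\{1/\alpha^*(\Gamma,\beta)\}\le C(\beta)\,n^2\log(2\kappa T)$.
\end{proposition}

By Remark \ref{rem1}, $K$ can be of order $nT$ while $\kappa$ stays bounded. Hence the lower bound in \eqref{two} fails when $T/(n\log T)\to\infty$.

\subsection{Local alternatives}

Let $X$ be standardized with respect to the alternative $\Gamma$, and let $V=(W^2)^{1/2}$. Define
\[
\cV_Sa=\{V(a\otimes I)V\}_S,\quad\cV_Tb=\{V(I\otimes b)V\}_T,\quad\hat a=\frac{XX^\top}T-I,\quad\hat b=\frac{X^\top X}n-I,
\]
and $h=\min\{\|W\|_\op^{-1/2},\log n\}$. Let $u_{1-\alpha}$ be the $(1-\alpha)$-quantile of the standard normal distribution function $\Phi$. We reject separability if
\begin{equation}\label{score}
\ip X{WX}>\sqrt2\,\|W\|\,u_{1-\alpha}
\end{equation}
and, in addition,
\begin{equation}\label{diag}
\begin{gathered}
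\|X\|_\op\le3\sqrt T,\qquad\big|\|X\|^2-N\big|\le hn,\qquad\|XX^\top\|^2\le N(n+T)+hn^2,\\
\|\cW\hat b\|+\|\cV_S\hat a\|+\|\cV_T\hat b\|\le h/\sqrt n.
\end{gathered}
\end{equation}
Condition \eqref{score} is the score test for known factors. The checks \eqref{diag} protect it against wrong factors; the second and third together play the role of the sphericity statistic of \citet{John}.

\begin{theorem}\label{thm3}
Let $n\to\infty$, $n\le T\le\gamma n$, $\|W\|_\op\to0$ and $K(\Gamma)\to K\in(0,\infty)$. Then the test \eqref{score}--\eqref{diag} satisfies $\limsup\sup_{P\in\cP}P(\text{reject})\le\alpha$, and its power at $N(0,\Gamma)$ converges to $\Phi(\sqrt{2K}-u_{1-\alpha})$. No test has a larger limiting power, even if its asymptotic level is $\alpha$ only at the single law $N(0,I)$.
\end{theorem}

\section{Statistical applications}\label{sec4}

\subsection{Exact hypotheses with an unknown alternative}\label{sec41}

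Assume $n\le T\le\gamma n$. Choose candidate covariances $\Gamma_1,\Gamma_2,\ldots$ and numbers $\ell_j\ge0$ with $\sum_je^{-\ell_j}\le1$. In the spirit of the index of resolvability of \citet{BC}, put
\[
\comp(\Gamma)=\inf_j\big\{1+\ell_j+N\|\Gamma_j^{-1/2}\Gamma\Gamma_j^{-1/2}-I\|_\op^2\big\}.
\]
For $i\ge1$ take the constants of Theorem \ref{thm2} with $\beta=2^{-i}$, and put $k_{ij}=\min\{K(\Gamma_j)/C_0,c_0N\}$. Let $\cR_{ij}$ be the region for $\Gamma_j$ and $k_{ij}$, or the empty set if $k_{ij}<1$. Define
\begin{equation}\label{evalue}
\cE=\frac12+\frac12\sum_{i,j}2^{-i}e^{k_{ij}-\ell_j}\,1\{X\in\cR_{ij}\}.
\end{equation}
This is a mixture of e-values in the sense of \citet{GHK}.

\begin{theorem}\label{thm4}
We have $E_P\,\cE\le1$ for all $P\in\cP$, so the test that rejects when $\cE\ge1/\alpha$ has level $\alpha$ for every sample size. For each $\beta\in(0,1)$ there are $c,C>0$, depending only on $\beta$ and $\gamma$, such that for every $\Gamma$
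\[
\log\cE\ \ge\ c\min\{K(\Gamma),N\}-C\,\comp(\Gamma)
\]
with probability at least $1-\beta$ under $N(0,\Gamma)$.
\end{theorem}

For stationary fields, $\comp(\Gamma)$ can be bounded without reference to the design.

\begin{corollary}\label{cor1}
Let $f_0$ be a positive space-time spectral density, and let $\mathcal H$ be a set of bounded even functions with a countable dense subset in the supremum norm. Consider any sequence of designs with distinct sites, distinct times, $n\le T\le\gamma n$ and $n\to\infty$. There is one sequence of level $\alpha$ tests of $\cP$ whose power tends to $1$ for every stationary Gaussian field with spectral density $f_0e^h$, $h\in\mathcal H$, for which $\liminf K(\Gamma)/N>0$. If $\mathcal H$ is a bounded subset of a finite-dimensional space, it suffices that $K(\Gamma)/\log N\to\infty$.
\end{corollary}

\begin{remark}\label{rem2}
Some price for not knowing the alternative is unavoidable. Let $n\ge2$, and let $\Gamma$ have the eigenvalue $\mu$ in a uniformly random direction and all other eigenvalues equal to $1$. For a separable covariance, the product of the extreme eigenvalues equals the product of two other eigenvalues. Hence $K(\Gamma)\to\infty$ as $\mu\to0$. On the other hand, the mixture of these laws is spherical with squared radius $\chi^2_{N-1}+\mu\chi_1^2$, so its total variation distance from $N(0,I)$ is $O(N^{-1/2})$.
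\end{remark}

\subsection{Relevant hypotheses}

As argued by \citet{BDY}, the practical question is whether the deviation from separability exceeds a tolerance. For $K$, formula \eqref{krig} gives the tolerance a direct meaning. We keep the setting of Section \ref{sec41}.

\begin{corollary}\label{cor2}
Let $\underline K=\alpha\log\cE-\log2$. Under every law $N(0,\Gamma)$, we have $\underline K\le K(\Gamma)$ with probability at least $1-\alpha$. Hence rejecting when $\underline K>\Delta$ gives a level $\alpha$ test of $H_0^{\rm rel}:K(\Gamma)\le\Delta$. Its power is at least $1-\beta$ whenever
\[
\min\{K(\Gamma),N\}\ge C(\alpha,\beta,\gamma)\{\Delta+\comp(\Gamma)\}.
\]
\end{corollary}

The coverage does not depend on the quality of the candidates $\Gamma_j$. By Remark \ref{rem2}, there is no useful upper confidence bound of the same generality.

\subsection{Bounded observation windows}

\begin{theorem}\label{thm5}
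Let $(X_{it})_{i,t\ge1}$ be a centered Gaussian array with law $Q$ and nonsingular finite-dimensional distributions. Exactly one of the following holds.
\begin{itemize}
\item[(i)] There are tests based on $(X_{it})_{i,t\le n}$ whose level on $\cP$ tends to $0$ and whose power under $Q$ tends to $1$.
\item[(ii)] $Q$ is equivalent to a centered Gaussian law with separable covariance. For every enumeration of the array, kriging with this covariance satisfies $\sum_j(e_j/v_j-1)<\infty$ and $\tilde v_j/v_j\to1$.
\end{itemize}
\end{theorem}

It is well known that equivalence implies asymptotically optimal kriging \citep{Stein}. The new assertion is that (i) holds in every other case. The sites and times may lie in an arbitrarily small window. For standard models the cost of separability on a bounded window is in fact proportional to $N$.

\begin{proposition}\label{prop2}
Let a stationary Gaussian field on $\R\times\R$ have a spectral density between two positive multiples of $f_0(\xi,\omega)=(1+\xi^2+\omega^2)^{-\nu-1}$, $\nu>0$. If it is observed at the points $(i/n,t/n)$, $1\le i,t\le n$, then $\liminf K(\Gamma)/N>0$.
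\end{proposition}

Take $\mathcal H$ to be the even continuous functions with a limit at infinity. Then the test of Corollary \ref{cor1} is consistent on the unit square against all Mat\'ern fields of smoothness $\nu$, whose variance and range cannot be estimated consistently.

\section*{Appendix}
Appendix \ref{appA} proves the results stated above, using the lemmas in Appendix \ref{appB}. We write $x\lesssim y$ for $x\le Cy$. The letters $c,C$ denote positive constants that may change from line to line. The singular values of a matrix $x$ are $\sigma_1(x)\ge\sigma_2(x)\ge\cdots$, and $\log_+=\max(\log,0)$.

\appendix
\section{Proofs of main results}\label{appA}

\subsection{Proof of Theorem \ref{thm1}}

Let $\Gamma$ be standardized and write $\rho=\rho(\Gamma)$. Constants depend only on $\alpha,\beta,\kappa$. We construct a set $\cR$ with $Q(\cR)\ge1-\beta$. We then show that $\rho$, respectively $K$, is bounded if some null law gives $\cR$ probability at least $\alpha$.

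\medskip\noindent\textbf{Step 1 (the rejection region).}
Let $\lambda=\|\Gamma\|_\op$, which is at least $1$ since $\tr\Gamma=N$. Let $Y$ be a unit eigenvector for $\lambda$, with singular value decomposition $Y=U_1DU_2^\top$, where $D$ is $n\times n$. Put $Y_i=U_iD^{1/2}$, so that $Y=Y_1Y_2^\top$, $\tr D^2=1$ and $(\tr D)^2\le n$. We claim that under $Q$
\begin{equation}\label{five}
\begin{gathered}
E\|XX^\top-TI\|^2\lesssim n^2T,\quad E\|\cW(X^\top X)\|^2\lesssim n\lambda^2\rho^2,\quad E(\ip X{WX}-\rho^2)^2\lesssim\lambda^2\rho^2,\\
E\|Y_1^\top XX^\top Y_1\|^2\lesssim T^2,\qquad E\|Y_2^\top X^\top XY_2\|^2\lesssim\lambda n^2.
\end{gathered}
\end{equation}
Each statistic is a sum of squares of shifted quadratic forms. Its expectation is therefore at most $\kappa/2$ times the Gaussian one, and we may assume that $Q$ is Gaussian.

The first bound follows from Lemma \ref{mom}(a). The coordinates of $\cW(X^\top X)$ in an orthonormal basis $(a_j)$ are the centered quadratic forms $\ip X{(I\otimes\cW^*a_j)X}$. Their variances are at most $2\lambda^2n\|\cW^*a_j\|^2$, which gives the second bound. The third holds because $\ip W\Gamma=\rho^2$. The fourth statistic is at most $\tr\{U_1D^2U_1^\top(XX^\top)^2\}$, so Lemma \ref{mom}(b) applies. For the fifth, the covariance $H$ of $XY_2$ satisfies $H_T=nD$, $H_S\preceq\lambda(\tr D)I$ and $\tr H_S=n\tr D$. Thus $\|H_T\|^2=n^2$ and $\|H_S\|^2\le\lambda n^2$, and Lemma \ref{mom}(a) applies.

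Let $\cR$ be the set on which each statistic in \eqref{five} is at most $C$ times its stated bound, $\|X\|^2\ge cN$ and $\ip YX^2\ge c\lambda$. By Markov's inequality and Lemma \ref{cw}, we can choose $c,C$ so that $Q(\cR)\ge1-\beta/2$.

\medskip\noindent\textbf{Step 2 (proof of (b)).}
Let $P$ be centered and log-concave with separable covariance $M$, and suppose that $P(\cR)\ge\alpha$. Put $\Sigma'=E_P[XX^\top]$, $R'=E_P[X^\top X]$ and $v=E_P\|X\|^2$. Then $M=\Sigma'\otimes R'/v$. The lower bounds in the definition of $\cR$ give $v\gtrsim N$ and $\ip Y{MY}\gtrsim\lambda$. By Lemma \ref{cw}, the bounds \eqref{five} also hold under $P$. Jensen's inequality now gives
\[
\lambda\lesssim\ip Y{MY}=\frac{\ip{Y_1^\top\Sigma'Y_1}{Y_2^\top R'Y_2}}v\lesssim\frac{T\cdot\sqrt\lambda\,n}N=\sqrt\lambda,
\]
so $\lambda\lesssim1$. In the same way $|\ip WM-\rho^2|\lesssim\rho$ and
\[
|\ip WM|=\frac{|\ip{\Sigma'-TI}{\cW R'}|}v\lesssim\frac{n\sqrt T\cdot\sqrt n\,\rho}N\le\rho.
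\]
Hence $\rho^2\lesssim\rho$, that is, $\rho\le\rho_0$. This proves (b). We also note that $|v-N|\le\sqrt n\|\Sigma'-TI\|\lesssim N$.

\medskip\noindent\textbf{Step 3 (proof of (a)).}
Let $Q=N(0,\Gamma)$, and let $Z$ be a unit eigenvector for the smallest eigenvalue $\mu$ of $\Gamma$. Add to the definition of $\cR$ the conditions
\[
\ip ZX^2\le C\mu,\qquad\|XZ^\top X\|^2\ge c\,E_Q\|XZ^\top X\|^2,
\]
with constants such that $Q(\cR)\ge1-\beta$. Suppose that $P(\cR)\ge\alpha$ for some $P\in\cP$. Step 2 gives $\rho\le\rho_0$ and $v\lesssim N$, and Lemma \ref{cw} gives $\ip Z{MZ}\lesssim\mu$. By Lemma \ref{psi}(b),
\[
E_Q\|XZ^\top X\|^2\lesssim E_P\|XZ^\top X\|^2\le3v\ip Z{MZ}\lesssim N\mu.
\]
On the other hand, Lemma \ref{psi}(a) and $\Gamma=I+W$ give
\[
E_Q\|XZ^\top X\|^2\ge N+\psi_Z(\Gamma,\Gamma)=N+2\mu-1+\psi_Z(W,W)\ge N-1-\rho_0^2.
\]
This is at least $N/2$ unless $N<2+2\rho_0^2$. For each of the finitely many remaining pairs $(n,T)$, the left side is a continuous function of $(\Gamma,Z)$ on the compact set given by $\Gamma\succeq0$, \eqref{std} and $\|Z\|=1$. It is positive there by Lemma \ref{rank}. In all cases, therefore, $\mu\gtrsim1$. Since $\zeta(t)\le(t-1)^2/t$, we get $K(\Gamma)\le\rho^2/(2\mu)\le K_0$.

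The last assertion of (a) follows from \eqref{conv} in one direction, and by letting $\alpha,\beta\to0$ slowly enough in the other. \qed

\subsection{Proof of Theorem \ref{thm2}}

Let $\Gamma$ be standardized and put $\varepsilon=\sqrt{k/N}\le1/2$, so that $(1-\varepsilon)\Gamma\preceq\Gamma^*\preceq(1+\varepsilon)\Gamma$. We choose constants $L\ge1$, $\Lambda\ge2$ and $c_0$, in this order, depending only on $\beta$ and $\gamma$. Since $1\le c_0N$, a small $c_0$ makes $n$ as large as we wish. We construct $\cR$ and show that $K(\Gamma)\lesssim k$ if $P(\cR)>e^{-k}$ for some $P\in\cP$. This proves the first assertion for large $C_0$. The bounds \eqref{two} then follow from \eqref{conv} and the largest admissible $k$.

\medskip\noindent\textbf{Step 1 (the rejection region).}
Let $\Pi$ be the spectral projection of $\Gamma$ for the eigenvalues above $\Lambda$. Put
\[
x_1=(I-\Pi)x,\quad x_2=\Pi x,\quad\Gamma_1=(I-\Pi)\Gamma,\quad\Gamma_2=\Pi\Gamma,\quad\tau=\tr\Gamma_2\le N.
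\]
Let $W_1$ be the orthogonal projection of $\Gamma_1$ onto the symmetric operators whose two partial traces vanish. Let $m,J,\Theta,\Psi$ and $\Xi_x$ be as in Lemma \ref{small}. We define $\cR$ as the set of all $x$ that satisfy
\begin{itemize}
\item[(R1)] $\|x\|^2\ge cN$, \ $\|x_1\|_\op\le C\sqrt n$, \ $c\tau\le\|x_2\|^2\le C\tau$, \ $\|x_2x_2^\top\|^2\le Cn\tau$;
\item[(R2)] $\big|\|x_1\|^2-N\big|\le Cn\sqrt{k+\tau}$, \ $\|x_1x_1^\top\|^2\le N(n+T)+Cn^2\sqrt{k+\tau}$;
\item[(R3)] $\ip{x_1}{W_1x_1}\ge\|W_1\|^2-C\sqrt k\,\|W_1\|$, \ $\|W_1x_1\|\le C\|W_1\|$;
\item[(R4)] $\|\Theta x\|^2\le Cm$ and, if $m\le N/144$, also $\Psi(\Xi_x)\ge cJ-Cm$.
\end{itemize}
We check that suitable constants give $\cR$ probability at least $1-\beta$ under $N(0,\Gamma^*)$. It is important that the constants in (R1) do not depend on $\Lambda$; the others may.

By \eqref{std} and $0\preceq\Gamma_2\preceq\Gamma$,
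\begin{equation}\label{g2}
\|(\Gamma_2)_S\|^2\le T\tau,\qquad\|(\Gamma_2)_T\|^2\le n\tau.
\end{equation}
The covariance of $X_i$ lies between $(1-\varepsilon)\Gamma_i$ and $(1+\varepsilon)\Gamma_i$. Lemma \ref{bbh} gives $E\|X_1\|_\op\lesssim\sqrt T+\sqrt\Lambda(\log T)^{3/2}\lesssim\sqrt n$ once $n$ is large in terms of $\Lambda$. Now (R1) follows from Markov's inequality, \eqref{g2} and Lemmas \ref{cw} and \ref{mom}(a).

Let $H$ be the covariance of $X_1$. Then $|\tr H-N|\le\tau+\varepsilon N\lesssim n\sqrt{k+\tau}$, and \eqref{g2} gives
\[
\|H_S-TI\|^2+\|H_T-nI\|^2\lesssim n\tau+\varepsilon^2n^3\lesssim n^2\sqrt{k+\tau}.
\]
Since $\|H\|^2\lesssim N$, Lemma \ref{mom}(a) yields $E\|X_1X_1^\top\|^2\le N(n+T)+Cn^2\sqrt{k+\tau}$. Chebyshev's inequality and Lemma \ref{mom}(c) give (R2). Next, $\ip{W_1}H\ge\|W_1\|^2-\|W_1\|\|H-\Gamma_1\|$ and $\|H-\Gamma_1\|\le\Lambda\sqrt k$. Both $\mathrm{Var}\ip{X_1}{W_1X_1}$ and $E\|W_1X_1\|^2$ are $O(\|W_1\|^2)$, which gives (R3). Finally, (R4) follows from $E\|\Theta X\|^2\le2m$ and Lemma \ref{small}.

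\medskip
From now on, let $P\in\cP$ satisfy $P(\cR)>e^{-k}$. Write $P$ as the law of $AGB$, where $A,B\succeq0$ and $G$ is a standard Gaussian matrix. We use eigenbases of $A$ and $B$ as coordinates, and denote their eigenvalues by $a_1\ge a_2\ge\cdots$ and $b_1\ge b_2\ge\cdots$. The set $\mathcal G=\{g:AgB\in\cR\}$ has Gaussian measure greater than $e^{-k}$. In Steps 2 and 3, constants do not depend on $L$ or $\Lambda$ unless this is indicated.

\medskip\noindent\textbf{Step 2 (the factors have few large eigenvalues).}
By (R1), every $x\in\cR$ satisfies, for all $r\ge0$,
\begin{equation}\label{top}
\sum_{j\le r}\sigma_j(x)^2\le2r\|x_1\|_\op^2+2\sqrt r\,\|x_2x_2^\top\|\le C(rn+\sqrt{rn\tau})=:u_r.
\end{equation}
Let $p=\lfloor\delta n\rfloor$, with a constant $\delta>0$ so small that $u_{3p}\le\|x\|^2/2$ on $\cR$. Then $\sigma_{3p}(x)\gtrsim\sqrt n$ on $\cR$. The event $\|G\|>2\sqrt N$ has probability at most $e^{-N/2}\le e^{-k}$, so there is $g\in\mathcal G$ with $\|g\|\le2\sqrt N$. For this $g$,
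\[
\sqrt n\lesssim\sigma_{3p}(AgB)\le a_p\sigma_p(g)b_p\le2a_pb_p\sqrt{N/p}.
\]
After replacing $(A,B)$ by $(tA,B/t)$, we may thus assume $a_p^2=b_p^2\ge c_1$ for a constant $c_1>0$.

Call row $i$ \emph{heavy} if $a_i>L$, and column $j$ heavy if $b_j>L$. Let $r$ be the total number of heavy rows and columns. On $\cR$, the block formed by the heavy rows and the first $p$ columns has squared norm at most $u_r$. Under $P$ its entries are independent, with variances at least $c_1a_i^2$. Chernoff's bound with $\theta=1/(c_1L^2)$ gives
\[
e^{-k}<e^{\theta u_r/2}\prod_{a_i>L}(1+a_i^2/L^2)^{-p/2}.
\]
The same holds for the columns, and hence
\begin{equation}\label{heavy}
n\sum_{a_i>L}\log\Big(1+\frac{a_i^2}{L^2}\Big)+n\sum_{b_j>L}\log\Big(1+\frac{b_j^2}{L^2}\Big)\lesssim k+\frac{rn+\sqrt{rn\tau}}{L^2}.
\end{equation}
The left side is at least $rn\log2$. If $L$ is large enough, it follows that $rn\lesssim k+\tau/L^4$, and therefore
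\begin{equation}\label{ur}
u_r\lesssim L^2k+\tau/L^2.
\end{equation}

\noindent\textbf{Step 3 (large eigenvalues of $\Gamma$).}
Let $A'$ and $B'$ be obtained from $A$ and $B$ by replacing the eigenvalues above $L$ by $0$, and put $\Sigma=A'^2$, $R=B'^2$. For $z\in\R^{n\times T}$ write $x_0=A'zB'$, and let $X_0=A'GB'$. Note that $\rank\Pi\le\tau/\Lambda$. By the inequalities of Markov and Chebyshev and Lemma \ref{mom}(c), the $z$ that satisfy
\begin{equation}\label{typ}
\begin{gathered}
\|z\|_\op\le C_1\sqrt n,\qquad\|\Pi x_0\|^2\le CL^4\tau/\Lambda,\\
\big|\|x_0\|^2-E\|X_0\|^2\big|\le C_Ln,\qquad\|x_0x_0^\top\|^2\ge E\|X_0X_0^\top\|^2-C_Ln^2,\\
\ip{x_0}{W_1x_0}\le\ip{W_1}{\Sigma\otimes R}+C_L\|W_1\|,\qquad\|W_1x_0\|\le C_L\|W_1\|
\end{gathered}
\end{equation}
form a set of Gaussian measure at least $1/2$. Here only $C_L$ depends on $L$. By the Gaussian isoperimetric inequality, the points at distance at least $2\sqrt k$ from this set have measure at most $e^{-2k}$. Hence there are $g\in\mathcal G$ and $z$ satisfying \eqref{typ} with $\|g-z\|\le2\sqrt k$. We fix them and put $x=AgB\in\cR$.

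The difference $x-x_0$ is the sum of $A'(g-z)B'$ and the part of $x$ in the heavy rows and columns. By \eqref{top} and \eqref{ur},
\begin{equation}\label{close}
\|x-x_0\|^2\lesssim L^4k+\tau/L^2.
\end{equation}
Together with (R1) and \eqref{typ}, this gives
\[
\tau\lesssim\|\Pi x\|^2\lesssim L^4\tau/\Lambda+L^4k+\tau/L^2.
\]
We now fix $L$, and then $\Lambda$, so large that the two terms with $\tau$ on the right can be absorbed. From here on, constants may depend on $L$ and $\Lambda$. We have shown $\tau\lesssim k$. By \eqref{heavy}--\eqref{close} and (R1),
\begin{equation}\label{sum3}
\|x_1-x_0\|\lesssim\sqrt k,\qquad\sum_i\log_+\frac{a_i}L+\sum_j\log_+\frac{b_j}L\lesssim\frac kn.
\end{equation}

\noindent\textbf{Step 4 (moderate eigenvalues of $\Gamma$).}
Both $x_0$ and $x_1$ lie in a convex set $\{\|y\|_\op\le C\sqrt n\}$. On this set, $\|y\|^2$ and $\|yy^\top\|^2$ are Lipschitz with constants $O(n)$ and $O(n^2)$. Put $v=\tr\Sigma\tr R=E\|X_0\|^2$. From (R2), \eqref{typ} and \eqref{sum3},
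\[
|v-N|\lesssim n\sqrt k,\qquad E\|X_0X_0^\top\|^2\le N(n+T)+Cn^2\sqrt k.
\]
In particular, $v\ge N/2$ if $c_0$ is small. Let $\Sigma^\circ$ and $R^\circ$ be the traceless parts of $\Sigma$ and $R$. Since these factors have bounded operator norms, Lemma \ref{mom}(a) gives
\begin{equation}\label{sph}
E\|X_0X_0^\top\|^2=\frac{v^2(n+T)}N+(\tr R)^2\|\Sigma^\circ\|^2+(\tr\Sigma)^2\|R^\circ\|^2+O(N).
\end{equation}
The sum of the two middle terms is therefore $O(n^2\sqrt k)$, and it is at least $2v\|\Sigma^\circ\|\|R^\circ\|$. As the partial traces of $W_1$ vanish,
\[
\ip{W_1}{\Sigma\otimes R}=\ip{W_1}{\Sigma^\circ\otimes R^\circ}\le\|W_1\|\|\Sigma^\circ\|\|R^\circ\|\lesssim\sqrt k\,\|W_1\|.
\]
Moreover,
\[
\ip{x_1}{W_1x_1}-\ip{x_0}{W_1x_0}=\ip{x_1-x_0}{W_1x_1+W_1x_0}\lesssim\sqrt k\,\|W_1\|.
\]
With (R3) and \eqref{typ} we obtain $\|W_1\|^2\lesssim k$.

The operator $\Gamma_1-I-W_1$ is the projection of $\Gamma_1-I$ onto the span of the operators $a\otimes I$ and $I\otimes b$. By \eqref{std}, it is also the projection of $-\Gamma_2$. Its squared norm is thus at most $\|(\Gamma_2)_S\|^2/T+\|(\Gamma_2)_T\|^2/n\le2\tau$. Hence
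\begin{equation}\label{mid}
\|\Gamma_1-I\|^2\lesssim k,\qquad m\le4\|\Gamma_1-I\|^2\lesssim k.
\end{equation}
If $c_0$ is small, this implies $m\le N/144$.

\medskip\noindent\textbf{Step 5 (small eigenvalues of $\Gamma$).}
Let $M=A^2\otimes B^2$. By (R4),
\[
e^{-k}<P(\|\Theta X\|^2\le Cm)\le e^{Cm/2}E_Pe^{-\|\Theta X\|^2/2}=e^{Cm/2-\Psi(M)/2},
\]
so $\Psi(M)\lesssim k$. We transfer this bound to $\Psi(\Xi_x)$. We have
\[
\Xi_x=M^{1/2}(F_1\otimes F_2)M^{1/2},\qquad F_1=gB^2g^\top/n,\quad F_2=g^\top A^2g/T.
\]
Let $L'=(2C_1L)^2\ge1$, and let $\bar F_i$ be obtained from $F_i/L'$ by raising all eigenvalues below $1$ to $1$. For $F\succeq I$ and any matrix $D$, we have $\det(I+DFD^\top)=\det F\,\det(F^{-1}+D^\top D)\le\det F\,\det(I+DD^\top)$. Since $\Psi$ is monotone and $\rank\Theta=m$,
\begin{equation}\label{transfer}
\Psi(\Xi_x)\le\Psi(M)+2m\log L'+T\log\det\bar F_1+n\log\det\bar F_2.
\end{equation}
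Horn's inequalities $\prod_{j\le l}\sigma_j(gB)\le\prod_{j\le l}\sigma_j(g)b_j$ give
\[
\frac12\log\det\bar F_1=\sum_j\log_+\frac{\sigma_j(gB)}{2C_1L\sqrt n}\le\sum_j\log_+\frac{\sigma_j(g)}{2C_1\sqrt n}+\sum_j\log_+\frac{b_j}L.
\]
Now $\sigma_j(g)\le C_1\sqrt n+\sigma_j(g-z)$ and $\log_+(\frac12+y)\le y^2/2$ for $y\ge0$. So the first sum on the right is $O(\|g-z\|^2/n)=O(k/n)$, and the second is $O(k/n)$ by \eqref{sum3}. The same argument applies to $\bar F_2$. Thus \eqref{transfer} gives $\Psi(\Xi_x)\lesssim k$, and (R4) gives $J\lesssim k$.

Finally, $\zeta(t)$ is at most $t$ for $t>\Lambda$, at most $2(t-1)^2$ for $1/2\le t\le\Lambda$, and at most $\log(1/t)$ for $t<1/2$. Therefore $K(\Gamma)\le\tau+\|\Gamma_1-I\|^2+J\lesssim k$. \qed

\subsection{Proof of Proposition \ref{prop1}}

Let $\phi$ have level $\alpha$ and power $1-\beta$. Let $X\sim N(0,\Gamma)$, and let $G$ be an independent standard Gaussian $n\times n$ matrix. Given $X$, the law of $GX$ is $N(0,I\otimes X^\top X)\in\cP$. Hence $E\phi(GX)\le\alpha$.

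Given $G=g$ with $\|g-I\|\le\eta$, the covariance of $\Gamma^{-1/2}(gX)$ is $(I+D)(I+D)^\top$, where $D=\Gamma^{-1/2}\{(g-I)\otimes I\}\Gamma^{1/2}$ and $\|D\|\le\eta\sqrt{\kappa T}$. Take $\eta=c(\beta)/\sqrt{\kappa T}$ with $c(\beta)$ small. The divergence between the laws of $gX$ and $X$ is then $O(\|D\|^2)$, so by Pinsker's inequality their total variation distance is at most $(1-\beta)/2$. It follows that
\[
\alpha\ge\frac{1-\beta}2\,P(\|G-I\|\le\eta)\ge\frac{1-\beta}2\,(c\eta/n)^{n^2}.
\]
Since $n\le T$, this proves the claim. \qed

\subsection{Proof of Theorem \ref{thm3}}

Since $\|W\|_\op\to0$, we have $\|W\|^2\to4K$ and $h\to\infty$. Let $V_{ts}$ be the $n\times n$ blocks of $V$. Then $\cV_Sa=\sum_{t,s}V_{ts}aV_{st}$, so $\|\cV_S\|\le\sum_{t,s}\|V_{ts}\|\|V_{st}\|\le\|W\|^2$. The same bound holds for $\cV_T$.

\medskip\noindent\textbf{Step 1 (power).}
Under $N(0,\Gamma)$, the first three conditions in \eqref{diag} hold with probability tending to $1$. This follows from $\Gamma\preceq(1+o(1))I$, Anderson's inequality and Lemma \ref{mom}(a),(c). As in the second bound in \eqref{five}, the three norms in the last condition have second moments $O(1/n)$.

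The form $\ip X{WX}$ has mean $\|W\|^2$ and variance $2\|W\|^2+o(1)$. It is a weighted sum of independent $\chi_1^2$ variables whose largest absolute weight tends to $0$, so it is asymptotically normal. This gives the stated power. For the same reason, the log-likelihood ratio of $N(0,\Gamma)$ to $N(0,I)$ converges in distribution to $N(K,2K)$ under the first law and to $N(-K,2K)$ under the second. The Neyman--Pearson lemma gives the optimality.

\medskip\noindent\textbf{Step 2 (level).}
It suffices to consider a sequence $P=N(0,\Sigma\otimes R)$ under which \eqref{diag} has probability at least $\alpha$, and to show that the probability of \eqref{score} tends to $\alpha$. Lemma \ref{cw}, applied to $(\|X\|^2-N)^2$, gives $|v-N|\lesssim hn$ for $v=\tr\Sigma\tr R$. Normalize $\tr\Sigma=n$. The same lemma, applied to $\|X^\top u\|^2$ and $\|Xu'\|^2$ for unit vectors $u,u'$, gives $\|\Sigma\|_\op+\|R\|_\op\lesssim1$.

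By Lemma \ref{mom}(c) and Chebyshev's inequality, $E_P\|XX^\top\|^2\le N(n+T)+Chn^2$. So \eqref{sph} shows that $a=\Sigma-I$ and $b=R-I$ satisfy $\|a\|^2+\|b\|^2\lesssim h$. Also, $E_P\hat b=b$ and $\|E_P\hat a-a\|\lesssim h/\sqrt n$. Lemma \ref{cw} and Jensen's inequality give $\|\cW b\|+\|\cV_Sa\|+\|\cV_Tb\|\lesssim h/\sqrt n$. Consequently, $E_P\ip X{WX}=\ip a{\cW b}\to0$ and
\begin{gather*}
\|V^{1/2}(a\otimes I)V^{1/2}\|^2=\ip a{\cV_Sa}\to0,\qquad\|V^{1/2}(I\otimes b)V^{1/2}\|^2=\ip b{\cV_Tb}\to0,\\
\|V^{1/2}(a\otimes b)V^{1/2}\|\lesssim h\|W\|_\op\to0.
\end{gather*}
With $M=\Sigma\otimes R$, this gives $\|V^{1/2}MV^{1/2}-V\|\to0$. Hence
\[
\mathrm{Var}_P\ip X{WX}=2\tr\{(\operatorname{sign}(W)V^{1/2}MV^{1/2})^2\}=2\|W\|^2+o(1).
\]
Since $\|M^{1/2}WM^{1/2}\|_\op\to0$, the form is asymptotically normal, and the claim follows. \qed

\subsection{Proofs of Theorem \ref{thm4} and Corollaries \ref{cor1} and \ref{cor2}}

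The bound $E_P\cE\le1$ follows from $P(\cR_{ij})\le e^{-k_{ij}}$. For the second assertion, put $\varepsilon_j=\|\Gamma_j^{-1/2}\Gamma\Gamma_j^{-1/2}-I\|_\op$. For every $M\succ0$, the ordered eigenvalues of $M^{-1}\Gamma$ are those of $M^{-1}\Gamma_j$ multiplied by factors in $[1-\varepsilon_j,1+\varepsilon_j]$. For $|u-1|\le1/2$,
\[
\zeta(tu)=\zeta(t)+\zeta(u)+(t-1)(u-1)\lesssim\zeta(t)+(u-1)^2,
\]
because $\zeta(t)\gtrsim\min\{(t-1)^2,|t-1|\}$. Hence
\begin{equation}\label{stable}
K(\Gamma)\lesssim K(\Gamma_j)+N\varepsilon_j^2\qquad\text{if }\varepsilon_j\le1/2.
\end{equation}
Let $K_*=\min\{K(\Gamma),N\}$, fix $i$ with $2^{-i}\le\beta$, and let $c'>0$ be a small constant. If $\comp(\Gamma)\ge c'K_*$, the assertion follows from $\cE\ge1/2$. Otherwise there is $j$ with $1+\ell_j+N\varepsilon_j^2<c'K_*$. For small $c'$, \eqref{stable} gives $k_{ij}\ge c''K_*$, where $c''$ does not depend on $c'$. If also $c'\le c''/2$, then $k_{ij}\ge\max\{1,N\varepsilon_j^2\}$. By Theorem \ref{thm2}, $X\in\cR_{ij}$ with probability at least $1-\beta$. On this event, $\log\cE\ge c''K_*/2-(i+1)\log2$. This proves Theorem \ref{thm4}.

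\medskip
For Corollary \ref{cor1}, note that $\ip Y{\Gamma Y}$ is the integral of a nonnegative function against the spectral density. If $\Gamma$ and $\Gamma_j$ correspond to $h$ and $h_j$, it follows that $\varepsilon_j\le\exp(\|h-h_j\|_\infty)-1$ for every design. A dense sequence $(h_j)$ with $\ell_j=2\log(j+1)$ gives $\comp(\Gamma)=o(N)$ for each $h\in\mathcal H$. In the finite-dimensional case, an $N^{-1/2}$-net with equal weights gives $\comp(\Gamma)=O(\log N)$. Apply Theorem \ref{thm4} for every $\beta$.

\medskip
For Corollary \ref{cor2}, the event $\{\underline K>K(\Gamma)\}$ has probability at most $\exp\{-(K(\Gamma)+\log2)/\alpha\}$ under $N(0,M_0)$. If its probability under $N(0,\Gamma)$ is $q$, data processing gives $q(K(\Gamma)+\log2)/\alpha\le K(\Gamma)+\log2$, that is, $q\le\alpha$. The statement on power follows from Theorem \ref{thm4}. \qed

\subsection{Proofs of Theorem \ref{thm5} and Proposition \ref{prop2}}

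Let $K_n$ be the measure \eqref{K} for the first $n$ sites and times. Restrictions of separable covariances are separable, so $K_n$ is nondecreasing. If $K_n\to\infty$, then (i) holds by Theorem \ref{thm1}.

Suppose that $K_\infty=\sup_nK_n<\infty$. On each fixed square design, the restrictions of the minimizers lie in the compact set $\{M\succ0:\KL(\Gamma\|M)\le K_\infty\}$. A diagonal argument gives a limiting kernel whose restriction to every square design is separable and lies in this set. With the normalization $\Sigma_{11}=1$ the factors are compatible, so the kernel is separable. Let $P$ be the corresponding Gaussian law. The divergence from $Q$ to $P$ is the supremum of the finite-dimensional divergences, so it is finite. Thus $Q\ll P$, and the laws are equivalent by the Feldman--H\'ajek theorem. The series \eqref{krig} converges for every enumeration, which gives the rest of (ii). Finally, $Q\ll P$ excludes (i). This proves Theorem \ref{thm5}.

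\medskip
For Proposition \ref{prop2}, let $\hat Y$ be the trigonometric polynomial with coefficients $Y_{it}$. Rescaling and periodizing the spectral density gives
\[
n^{2\nu}\ip Y{\Gamma Y}\asymp\int_{[-\pi,\pi]^2}|\hat Y(x,y)|^2(n^{-2}+x^2+y^2)^{-\nu-1}\,dx\,dy.
\]
In particular, $n^{2\nu}\Gamma\succeq cI$. Fix integers $q\ge\nu+1$ and $l\le n$. Let $U_1\subset\R^n$ be spanned by $\lfloor n/(q+1)\rfloor$ disjoint translates of the $q$th difference filter. Let $U_2$ be spanned by the indicators of $\lfloor n/l\rfloor$ consecutive blocks of length $l$.

If $Y\in U_1\otimes U_2$, then $\hat Y=(1-e^{\mathrm ix})^q\hat Y'$ with $\|Y'\|\le\|Y\|$. So $n^{2\nu}\ip Y{\Gamma Y}\le C\|Y\|^2$, and the same holds on $U_2\otimes U_1$. If $Y\in U_2\otimes U_2$, then $\hat Y$ is a product of two Dirichlet kernels and a $2\pi/l$-periodic function. A fixed fraction of $\int|\hat Y|^2$ therefore comes from $[-\pi/l,\pi/l]^2$, and $n^{2\nu}\ip Y{\Gamma Y}\ge cl^{2\nu+2}\|Y\|^2$. For a large fixed $l$, we thus have numbers $\gamma_{ab}$ with $\gamma_{11}\gamma_{22}\ge16\gamma_{12}\gamma_{21}$ such that, as forms on $U_a\otimes U_b$, $\Gamma\succeq\gamma_{ab}I$ if $a=b$ and $\Gamma\preceq\gamma_{ab}I$ if $a\ne b$.

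Let $M=\Sigma\otimes R\succ0$. Let $s_a$ and $r_b$ be median eigenvalues of the compressions of $\Sigma$ to $U_a$ and of $R$ to $U_b$. Since $(s_1r_1)(s_2r_2)=(s_1r_2)(s_2r_1)$, either $s_ar_a\le\gamma_{aa}/2$ for some $a$, or $s_ar_b\ge2\gamma_{ab}$ for some $a\ne b$. So $M\preceq\Gamma/2$ or $M\succeq2\Gamma$ on a subspace of dimension at least $\frac14\min_a(\dim U_a)^2\gtrsim N$. By the minimax principle, at least this many eigenvalues of $M^{-1}\Gamma$ lie outside $(1/2,2)$. Hence $\KL(\Gamma\|M)\gtrsim N$. \qed

\section{Technical results}\label{appB}

\subsection{Two cited inequalities}

\begin{lemma}[{\citealp[Theorem 8]{CW}}]\label{cw}
There is an absolute constant $C$ with the following property. Let $P$ be a log-concave law, and let $F\ge0$ be a polynomial of degree at most $d$ with $EF>0$. Then, for $t>0$,
\[
P(F\le tEF)\le Cd\,t^{1/d},\qquad P(F^{1/d}\le tE[F^{1/d}])\le Ct.
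\]
In particular, if $d\le4$ and $P(F\le u)\ge\alpha$, then $EF\le(4C/\alpha)^4u$.
\end{lemma}

\begin{lemma}[{\citealp[Corollary 2.2 and Lemma 2.5]{BBH}}]\label{bbh}
Let $X\sim N(0,H)$ be $n\times T$ with $T\ge\max(n,2)$, and let $w=\max\{\|H_S\|_\op,\|H_T\|_\op\}$. Then $E\|X\|_\op\le C\{\sqrt w+\|H\|_\op^{1/2}(\log T)^{3/2}\}$ for an absolute constant $C$.
\end{lemma}

\subsection{Moments of Gaussian matrices}

We write $X\sim N(0,H)$ as $X=\sum_a\xi_aA_a$, with fixed matrices $A_a$ and independent standard normal $\xi_a$. Then $H_S=\sum_aA_aA_a^\top$ and $H_T=\sum_aA_a^\top A_a$. The use of the Cauchy--Schwarz inequality for crossing terms below is the one known from the noncommutative Khintchine inequality \citep{Buch}.

\begin{lemma}\label{mom}
Let $X\sim N(0,H)$.
\begin{itemize}
\item[(a)] $E\|XX^\top\|^2=\|H_S\|^2+\|H_T\|^2+\chi$, where $|\chi|\le\min\{\|H_S\|^2,\|H_T\|^2,\|H\|^2\}$.
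\item[(b)] If $H_S\preceq wI$ and $H_T\preceq wI$, then $E(XX^\top)^2\preceq3w^2I$ and $E(X^\top X)^2\preceq3w^2I$.
\item[(c)] If $\|H\|_\op\lesssim1$ and $E\|X\|_\op\lesssim\sqrt n$, then $\mathrm{Var}\|XX^\top\|^2\lesssim n^4$.
\end{itemize}
\end{lemma}

\begin{proof}
By Wick's formula,
\[
E(XX^\top)^2=H_S^2+\sum_aA_aH_TA_a^\top+\sum_{a,b}A_aA_b^\top A_aA_b^\top.
\]
At a vector $u$, the quadratic form of the last term is $\sum_{a,b}\ip{A_bA_a^\top u}{A_aA_b^\top u}$. Its absolute value is at most $\sum_{a,b}\|A_bA_a^\top u\|^2$, which is the form of the middle term. Together with the transposed statement, this gives (b) and the first two bounds on the trace $\chi$ of the last term. In coordinates, $\chi=\sum H_{it,js}H_{jt,is}$, which gives the third bound.

The gradient of $\|xx^\top\|^2$ has norm $4\|xx^\top x\|\le4\sqrt n\|x\|_\op^3$. Gaussian concentration gives $E\|X\|_\op^6\lesssim n^3$, so (c) follows from the Poincar\'e inequality.
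\end{proof}

For $Y\in\R^{n\times T}$ and symmetric operators $H,H'$ define
\[
\psi_Y(H,H')=\sum H_{is,j't}\,H'_{jt,is'}\,Y_{js}Y_{j's'},
\]
where the sum runs over all six indices. If $X'\sim N(0,H)$ and $X''\sim N(0,H')$ are independent, then
\begin{equation}\label{psidef}
E\ip{X'Y^\top X''}{X''Y^\top X'}=\psi_Y(H,H'),\qquad E\|X'Y^\top X''\|^2=\ip Y{(H'_S\otimes H_T)Y}.
\end{equation}
In particular, the bilinear form $\psi_Y$ is symmetric.

\begin{lemma}\label{psi}
Let $\|Y\|=1$ and $X\sim N(0,H)$.
\begin{itemize}
\item[(a)] $E\|XY^\top X\|^2\ge\ip Y{(H_S\otimes H_T)Y}+\psi_Y(H,H)$. For every symmetric $H'$, we have $\psi_Y(H',I)=\ip Y{H'Y}$ and $|\psi_Y(H',H')|\le\|H'\|^2$.
\item[(b)] If $H$ is separable, then $E\|XY^\top X\|^2\le3(\tr H)\ip Y{HY}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Wick's formula gives the two stated terms and the nonnegative term $\|E[XY^\top X]\|^2$. The value $\psi_Y(H',I)$ is read off from the definition. For fixed $(i,t)$, put $D_{it}=(H'_{is,j't})_{s,j'}$ and $D'_{it}=(H'_{jt,is'})_{j,s'}$. Then $\psi_Y(H',H')=\sum_{i,t}\ip{YD_{it}Y}{D'_{it}}$, and its absolute value is at most $\sum_{i,t}\|D_{it}\|\|D'_{it}\|\le\|H'\|^2$.

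(b) Write $X=AGB$ with $A,B\succeq0$ and $G$ standard Gaussian, and put $D=AYB$. Each entry of $XY^\top X$ equals $a^\top GD^\top Gb$, for a column $a$ of $A$ and a column $b$ of $B$. This is a quadratic form in $G$. Both the norm and the absolute trace of its coefficient matrix are at most $\|a\|\|b\|\|D\|$, so its second moment is at most $3\|a\|^2\|b\|^2\|D\|^2$. Sum over the entries and use $\|D\|^2=\ip Y{HY}$.
\end{proof}

\subsection{Non-degeneracy of the map $Y\mapsto XY^\top X$}

The first lemma is qualitative. Its proof uses the maximal rank argument of \citet{Fl}.

\begin{lemma}\label{rank}
Let $\Gamma\succeq0$, possibly singular, satisfy \eqref{std}, and let $X\sim N(0,\Gamma)$. Then $E\|XY^\top X\|^2>0$ for every $Y\ne0$.
\end{lemma}

\begin{proof}
Let $\mathcal L$ be the span of the $A_a$, let $U\subset\R^T$ be the range of $Y^\top$, and let $r=\dim U\ge1$. Choose $x_0\in\mathcal L$ such that $F=x_0U$ has the largest possible dimension $r_1$, and let $U_0=U\cap\ker x_0$. Then $xU_0\subset F$ for all $x\in\mathcal L$, since otherwise $(x_0+tx)U$ would have a larger dimension for small $t\ne0$. Writing $\Pi_F$ and $\Pi_{U_0}$ for the orthogonal projections, we obtain from \eqref{std}
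\[
n(r-r_1)=\sum_a\|A_a\Pi_{U_0}\|^2=\sum_a\|\Pi_FA_a\Pi_{U_0}\|^2\le\sum_a\|\Pi_FA_a\|^2=Tr_1.
\]
If equality held, $\Pi_Fx_0$ would vanish on $U_0^\perp$ as well as on $U_0$. This would force $r_1=0$ and then $r=0$. Hence $r_1>rn/(n+T)$.

The maximal rank is attained outside the zero set of a nonzero polynomial on $\mathcal L$. So $\rank(XY^\top)>rn/(n+T)$ almost surely. By transposition, $\rank(Y^\top X)>rT/(n+T)$ almost surely. The rank inequality of Frobenius gives $\rank(XY^\top X)\ge\rank(XY^\top)+\rank(Y^\top X)-r>0$.
\end{proof}

The second lemma treats all small eigenvalues of $\Gamma$ simultaneously.

\begin{lemma}\label{small}
Let $\Gamma$ be standardized and $n\le T\le\gamma n$. Let $\lambda_1,\ldots,\lambda_m$ be its eigenvalues below $1/2$, and put $J=\sum_{i\le m}\log(1/\lambda_i)$. Let $\Theta$ equal $\Gamma^{-1/2}$ on the corresponding eigenspace and $0$ on its orthogonal complement. Define
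\[
\Psi(M)=\log\det(I+\Theta M\Theta),\qquad\Xi_x=(xx^\top\otimes x^\top x)/N.
\]
Suppose that $m\le N/144$ and $X\sim N(0,\Gamma^*)$ with $\Gamma^*\succeq\Gamma/2$. Then $\Psi(\Xi_X)\ge cJ-Cm$ with probability at least $1-\beta$, where $c,C>0$ depend only on $\beta$ and $\gamma$.
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Note that $\Xi_x=\mathcal L_x^*\mathcal L_x$, where $\mathcal L_xY=xY^\top x/\sqrt N$. For $0<\eta\le1/2$, let $\Pi_\eta$ be the spectral projection of $\Gamma$ for the eigenvalues below $\eta$, and let $m(\eta)$ be its rank. Fix $\eta$, let $U$ be the range of $\Pi_{\eta^2}$, and put $d=m(\eta^2)$.

\medskip\noindent\textbf{Step 1 (decoupling).}
We have $\Gamma^*\succeq\Gamma/4+\eta(I-\Pi_\eta)/4$. So there are independent Gaussian matrices $X'\sim N(0,\Gamma)$, $X''\sim N(0,I-\Pi_\eta)$ and $X'''$ such that each matrix $X_{ss'}=sX'/2+s'\sqrt\eta X''/2+X'''$, $s,s'=\pm1$, has the law of $X$. Then
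\begin{equation}\label{polar}
\sum_{s,s'}ss'\mathcal L_{X_{ss'}}=\sqrt\eta\,\cB,\qquad\cB Y=\frac{X'Y^\top X''+X''Y^\top X'}{\sqrt N}.
\end{equation}
Let $\nu_1,\ldots,\nu_d$ be the eigenvalues of the compression of $\cB^*\cB$ to $U$.

\medskip\noindent\textbf{Step 2 (first moment).}
Put $p_S=(\Pi_\eta)_S/T$ and $p_T=(\Pi_\eta)_T/n$. Both lie between $0$ and $I$. By \eqref{psidef},
\[
E\|\cB Y\|^2=\ip Y{(2I-p_S\otimes I-I\otimes p_T)Y}+\frac2N\{\psi_Y(\Gamma,I)-\psi_Y(\Gamma,\Pi_\eta)\}.
\]
The operator in the first term dominates $I-p_S\otimes p_T$, and $\|p_S\otimes p_T\|\le m(\eta)/\sqrt N$. Also, $\psi_Y(\Gamma,I)\ge0$. Write $X'=\sum_a\xi_aA_a$, and let $(C_b)$ be an orthonormal basis of the range of $\Pi_\eta$. Then $\psi_Y(\Gamma,\Pi_\eta)=\ip Y{\mathcal CY}$, where $\mathcal CY=\sum_{a,b}A_aC_b^\top YA_a^\top C_b$. By \eqref{std},
\[
\|\mathcal C\|\le\Big(\sum_{a,b}\|A_aC_b^\top\|^2\Big)^{1/2}\Big(\sum_{a,b}\|A_a^\top C_b\|^2\Big)^{1/2}=m(\eta)\sqrt N.
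\]
Summing over an orthonormal basis of $U$ gives $E\sum_i\nu_i\ge d-3m(\eta)\sqrt{d/N}$. This is at least $d/2$ if $d\ge m(\eta)/4$, because $m(\eta)\le N/144$.

\medskip\noindent\textbf{Step 3 (second moment).}
We have $\cB^*\cB\preceq2(H_1+H_2)/N$, where $H_1=X''X''^\top\otimes X'^\top X'$ and $H_2=X'X'^\top\otimes X''^\top X''$. Independence and Lemma \ref{mom}(b) give $EH_i^2\preceq9T^4I$. The trace of the square is monotone on positive semidefinite operators, and $(H_1+H_2)^2\preceq2(H_1^2+H_2^2)$. Therefore
\[
E\sum_i\nu_i^2\le\frac8{N^2}\,E\tr\{\Pi_{\eta^2}(H_1^2+H_2^2)\}\lesssim d.
\]
Apply the Paley--Zygmund inequality to $\nu_i$ with a uniformly random index $i$. If $d\ge m(\eta)/4$, the expected number of $\nu_i>1/4$ is at least $cd$. In all cases it is at least $c\{m(\eta^2)-m(\eta)/4\}$.

\medskip\noindent\textbf{Step 4 (integration over $\eta$).}
By \eqref{polar} and Weyl's inequalities, the number of $\nu_i>1/4$ is at most the total number of singular values above $\sqrt\eta/8$ of the four maps $\mathcal L_{X_{ss'}}|_U$. The operator $\Theta$ maps $U$ onto itself and expands it by a factor of at least $1/\eta$. Let $\mathcal N(y)$ be the number of eigenvalues of $\Theta\Xi_X\Theta$ above $y$. The minimax principle then gives
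\[
E\,\mathcal N\big(1/(64\eta)\big)\ge c\{m(\eta^2)-m(\eta)/4\}.
\]
Integrate over $(0,1/2)$ with respect to $d\eta/\eta$. The integral of the left side is at most $E\Psi(\Xi_X)+m\log32$. The integral of $m(\eta^2)$ is at least $J/2-m\log2$, and that of $m(\eta)$ is at most $J$. Hence $E\Psi(\Xi_X)\ge cJ/4-Cm$.

Finally, $\exp\Psi(\Xi_x)$ is a polynomial in $x$ of degree at most $4m$. The second inequality in Lemma \ref{cw} and Jensen's inequality give $\Psi(\Xi_X)\ge E\Psi(\Xi_X)-4m\log(C/\beta)$ with probability at least $1-\beta$.
\end{proof}

\end{document}
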